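\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\def\CP{{\mathbb C}{\mathbb P}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cH{{\mathcal H}}
\def\cV{{\mathcal V}}
\def\cA{{\mathcal A}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1}\enspace{\it #2}\medskip}

\begin{document}

\title[Almost nonnegative curvature operator and associated bundles]
{Almost nonnegative curvature operator, associated bundles and the Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge4$ we construct closed simply connected manifolds with almost nonnegative curvature operator (ANCO) which carry no metric of nonnegative curvature operator, and for $n\ge6$ we obtain infinitely many homotopy types. We also show that ANCO manifolds have nonnegative Euler characteristic and that $\CP^2\#\CP^2$ is not ANCO.
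\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the difference between nonnegative and almost nonnegative curvature operator (ANCO) on closed simply connected manifolds.

Manifolds with nonnegative curvature operator have been classified, the last step being due to B\"ohm and Wilking [BW08]. Herrmann, Sebastian and Tuschmann [HST13] showed that principal torus bundles over ANCO manifolds are ANCO. In dimension $7$ and in all dimensions $n\ge9$ this gave them infinitely many simply connected ANCO manifolds without nonnegative curvature operator. They expected that the two classes differ in every dimension $n\ge4$ ([HST13, Remark 4.7]).

Lott [Lo14] asked, on the other hand, whether every simply connected ANCO manifold is diffeomorphic to a torus bundle over a compact symmetric space. Bamler, Cabezas-Rivas and Wilking answered this affirmatively in the non-collapsed case, where there is even a metric of nonnegative curvature operator (see Corollary 3 and the introduction of [BCW19]).

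Our first result confirms the expectation of [HST13].

\stm{Theorem 1}{For every $n\ge4$ there is a closed simply connected ANCO $n$-manifold which is not homotopy equivalent to any closed manifold with nonnegative curvature operator, namely the non-trivial linear $S^{n-2}$ bundle over $S^2$. For every $n\ge6$ there are infinitely many homotopy types of such manifolds.}

We know of no earlier example in dimension $4$, $5$, $6$ or $8$. The bound $n\ge4$ is optimal, since closed simply connected manifolds of dimension $2$ or $3$ are spheres. In dimension $4$ there are only finitely many homotopy types, by B\'erard's estimate $b_p\le\binom np$ (see [Be88]). So only the existence of an infinite family in dimension $5$ remains undecided.

Our even-dimensional examples, the first of which is $\CP^2\#\overline{\CP}{}^2$, have positive Euler characteristic. They are therefore not torus bundles with fibres of positive dimension. As they are not symmetric spaces either, Lott's question has a negative answer.

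Herrmann [Her14] found ANCO manifolds of dimension $22$ with infinitely many complex cohomology rings. For nonnegative sectional curvature, Dessai [De16] found such a family in dimension $8$. We reach this dimension with ANCO manifolds.

\stm{Theorem 2}{For $n=8$ and every $n\ge10$, the infinitely many manifolds in Theorem 1 can be chosen with pairwise non-isomorphic complex cohomology rings.}

The four-dimensional example depends on the orientation of its second summand, as the following obstruction shows.

\stm{Theorem 3}{Every ANCO manifold $M$ satisfies $\chi(M)\ge0$. If $M$ is oriented and four-dimensional with $\chi(M)\ne0$, then $b_2^+(M)$ and $b_2^-(M)$ belong to $\{0,1,3\}$. In particular, $\CP^2\#\CP^2$ is not ANCO.}

The first assertion answers Question 4.6 of [HST13]. Cai [Ca26] recently proved it under an additional uniform upper bound on the curvature operator; see also [HZ26]. Since $\CP^2\#\CP^2$ has nonnegative sectional curvature by Cheeger [Ch73], the last assertion answers Question 4.2 of [HST13], which asks for an almost nonnegatively curved manifold that is not ANCO.

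Theorems 1 and 2 rest on Theorem 3.1, which produces ANCO metrics on the sphere bundles and projective bundles of sums of line bundles. Section 2 collects the known results we use. Section 3 contains the construction and the proofs of Theorems 1 and 2. Theorem 3 is proved in Section 4, which is independent of Section 3, and Section 5 lists some remaining problems.

\section{Preliminaries on the Curvature Operator}

All manifolds are connected. The curvature operator $R$ acts on bivectors and is the identity for the unit sphere.

\stm{Definition 2.1}{A closed manifold is {\rm ANCO} if for every $\kappa>0$ it has a metric of diameter at most $1$ with $R\ge-\kappa$.}

Up to scaling, this is the definition of [HST13]. Products of ANCO manifolds are clearly ANCO.

For an endomorphism $A$ put $\Lambda^2A(X\wedge Y)=AX\wedge AY$. This operator is symmetric if $A$ is symmetric or skew-symmetric. The equations of Gauss and O'Neill [ON66] then read as follows.

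\stm{Fact 2.2}{{\rm(a)} For a hypersurface $\Sigma$ with shape operator $S$ and $\xi\in\Lambda^2T\Sigma$,
\[\la R_\Sigma\xi,\xi\ra=\la R\xi,\xi\ra+\la\Lambda^2S\,\xi,\xi\ra.\]
{\rm(b)} Let $K$ generate a free isometric circle action on $\Sigma$, and let $\alpha=\la A\,\cdot,\cdot\ra$ be the restriction of $dK^\flat/(2|K|)$ to $K^\perp$. Then for $\xi\in\Lambda^2K^\perp$,
\[\la R_{\Sigma/S^1}\xi,\xi\ra=\la R_\Sigma\xi,\xi\ra+\la\Lambda^2A\,\xi,\xi\ra+2\alpha(\xi)^2.\]}

We also need the Bochner inequality of Gallot and Meyer [GM75] and the eigenvalue estimate of Li and Yau [LY80]. Integrals, $L^2$ products $(\cdot,\cdot)$ and $L^2$ norms always refer to the volume measure normalized to have total mass one.

\stm{Fact 2.3}{Let $M^n$ be closed, of diameter at most $1$, with $R\ge-\kappa$ and $0\le\kappa\le1$. Then for all $p$-forms $\omega$ and Lipschitz functions $\phi$,
\[\|\nabla\omega\|^2\le(\Delta\omega,\omega)+p(n-p)\kappa\|\omega\|^2,\qquad
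\Big\|\phi-\int\phi\Big\|\le C(n)\|d\phi\|.\]}

To recognize manifolds without nonnegative curvature operator we use the following homotopy invariant. For $\Bbbk=\Z$ or $\C$, take the subring of $H^*(X;\Bbbk)$ generated by $H^0$ and $H^2$. Let $\cA(X;\Bbbk)$ be its quotient by the ideal generated by all degree two classes of square zero.

\stm{Lemma 2.4}{Let $N$ be closed and simply connected with $R\ge0$.

{\rm(a)} $N=N_1\times\dots\times N_r\times N'$, where the $N_i$ are K\"ahler with $b_2(N_i)=1$, and $b_2(N')=0$.

{\rm(b)} If $\dim\cA^2(N;\C)=e$, then $\cA^{4e}(N;\C)\ne0$.}

\begin{proof}
By the classification (see [BW08] and [HST13, Proposition 2.4]), $N$ is a product of spheres, complex projective spaces and irreducible compact symmetric spaces. Each of these is either K\"ahler with $b_2=1$ or has $b_2=0$. This gives (a).

Hence $H^2(N;\C)$ generates the algebra $\bigotimes_i\C[x_i]/(x_i^{d_i+1})$, where $d_i=\dim_\C N_i$. Its degree two elements of square zero are the multiples of those $x_i$ for which $d_i=1$. So $\cA(N;\C)$ is the tensor product of the factors with $d_i\ge2$, and (b) follows.
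\end{proof}

\section{Almost Nonnegative Curvature Operator\\ on Sphere Bundles and Projective Bundles}

Let $L_1,\dots,L_m$, $m\ge1$, be complex line bundles over a closed manifold $B$, and let $k\ge0$.

\stm{Theorem 3.1}{If $B$ is ANCO, then so are the total spaces of the sphere bundle $S(L_1\oplus\dots\oplus L_m\oplus\R^k)$ and of the complex projective bundle $P(L_1\oplus\dots\oplus L_m)$.}

The case of circle bundles is [HST13, Theorem 3.2]; see also [Lo14]. There one shrinks the fibres of a connection metric, following Fukaya and Yamaguchi [FY92]. For other fibres, the curvature of the connection leaves an indefinite term of order one on the mixed bivectors, as in [HST13, Proposition 3.6]. We give each $L_j$ the fibre metric of a thin cigar of Hamilton [Ha88], in the spirit of Cheeger's disc bundles with cylindrical ends [Ch73]. This confines the indefinite term to a thin neighbourhood of the zero section, where a $C^1$-small warping of the base can dominate it.

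Fix a metric $g_B$ on $B$, and Hermitian metrics and unitary connections on the $L_j$. On the total space $E$ of $L_1\oplus\dots\oplus L_m\oplus\R^k$, let $r_j$ be the norm of the $j$-th component and let $w$ be the component in $\R^k$. The connections give a splitting
\[TE=\cH\oplus\cV_1\oplus\dots\oplus\cV_m\oplus\R^k,\]
where $\cH$ is horizontal and $\cV_j$ is tangent to the fibres of $L_j$. On $\{r_j>0\}$ let $\theta_j$ be the real connection form of $L_j$, with period $2\pi$. Then $\Omega_j=d\theta_j$ is the pullback of a form on $B$. Let $\gamma>0$ bound the operator norms of all $\Omega_j$ with respect to $g_B$.

For $0<\delta\le1$ define
\[t(r)=\tanh(r/\delta),\qquad f=\delta t,\qquad s=f'=1-t^2,\qquad \mu(r)=\delta\log\cosh(r/\delta).\]
For $r\ge0$ these functions satisfy
\begin{equation}\label{elem}
\begin{gathered}
f''=-2sf/\delta^2,\qquad \mu'=t,\qquad \mu''=s/\delta,\\
0\le rs\le f\le\min(r,\delta),\qquad \max(0,r-\delta)\le\mu\le r.
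\end{gathered}
\end{equation}
A subscript $j$ on a function of $r$ denotes evaluation at $r_j$.

Let $\psi$ be a smooth even function. It may depend on $\delta$, but we require that $|\psi|+|\psi'|$ be bounded on $[0,2]$ independently of $\delta$. Put
\[u=-\sum_j\int_0^{r_j}\psi f\,dr,\qquad
g_\delta=e^{2u}g_B+\sum_j\big(dr_j^2+f_j^2\theta_j^2\big)+|dw|^2.\]
Since $f$ is odd with $f'(0)=1$ and $\psi$ is even, $g_\delta$ is a smooth metric on $E$. The above splitting is orthogonal. For a bivector $\xi$ we write $\xi_j$ for its component in $\cH\wedge\cV_j$.

\stm{Main Proposition 3.2}{Suppose that $R_B\ge-\kappa$, where $\kappa\ge0$.

{\rm(a)} There is a constant $C$ such that, for all sufficiently small $\delta$, the curvature operator of $g_\delta$ satisfies
\[\la R\xi,\xi\ra\ge-(\kappa+C\delta)|\xi|^2+\sum_j(\psi_j-\gamma)s_j|\xi_j|^2\]
at all points with $r_1,\dots,r_m\le2$.

{\rm(b)} Where $r_j>0$, we have $\Hess r_j=\dfrac{s_j}{f_j}(f_j\theta_j)^2-\psi_jf_j\,g_\delta|_{\cH}$.}

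Here $C$, like all constants implied by $O(\delta)$ below, may depend on $g_B$, the connections and the bound for $\psi$, but not on $\delta$.

\begin{proof}[Proof of Theorem 3.1 using Proposition 3.2]
Given $\kappa>0$, fix $g_B$ of diameter at most $1$ with $R_B\ge-\kappa$. We construct metrics with $R\ge-\kappa-O(\delta)$ and diameter at most $2+2\pi\sqrt m$. Taking first $\kappa$ and then $\delta$ small, and rescaling, proves the theorem.

{\it Sphere bundles.} Take $\psi=\gamma$, and let $\Sigma=\{\sum r_j^2+|w|^2=1\}$. By (a), $R\ge-\kappa-C\delta$ along $\Sigma$. The function $\frac12(\sum r_j^2+|w|^2)$ has unit gradient along $\Sigma$, so its Hessian restricts to the second fundamental form. By (b), the eigenvalues of this Hessian are
\[1,\qquad r_js_j/f_j\in[0,1],\qquad -\gamma\sum_j r_jf_j\in[-m\gamma\delta,0].\]
The eigenvalues of the shape operator $S$ thus lie in $[-m\gamma\delta,1]$, by continuity also where some $r_j$ vanishes. Hence $\Lambda^2S\ge-m\gamma\delta$, and Fact 2.2(a) gives $R_\Sigma\ge-\kappa-O(\delta)$.

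{\it Projective bundles.} Take $k=0$, $\psi=-2m^2\gamma\mu$ and $\Sigma=\{\sum\mu_j=1\}$. Every ray from the origin in a fibre of $E$ meets $\Sigma$ exactly once, and transversally. Scalar multiplication by $S^1$ is free and isometric on $\Sigma$, and $\Sigma/S^1$ is the projective bundle. By \eqref{elem} we have $r_j\le2$ on $\Sigma$ and $0\le\mu_js_j\le\delta$. So (a) yields
\begin{equation}\label{amb}
\la R\xi,\xi\ra\ge-(\kappa+O(\delta))|\xi|^2-\gamma\sum_js_j|\xi_j|^2 .
\end{equation}
We show that the terms of Gauss and O'Neill make up for the last sum.

Let $J$ be the complex structure of $\cV=\bigoplus\cV_j$, and let $D$ be the endomorphism of $\cV$ which equals $s_j$ on $\cV_j$. The gradient $Z=\sum t_j\partial_{r_j}$ of $\sum\mu_j$ has length $T=(\sum t_j^2)^{1/2}>0$. The circle action is generated by $K=\delta JZ$. So the tangent space of the quotient is identified with $\cH\oplus W$, where $W$ is the orthogonal complement of $Z$ and $JZ$ in $\cV$. The space $W$ is $J$-invariant. Define $h\colon W\to W$ as $D/(\delta T)$ followed by orthogonal projection to $W$. Then $h$ is symmetric and nonnegative, and it commutes with $J$.

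By (b) and \eqref{elem},
\[\Hess\mu_j=\frac{s_j}\delta\,g_\delta|_{\cV_j}+2m^2\gamma\delta\,\mu_jt_j^2\,g_\delta|_\cH .\]
The restriction of the second fundamental form to $\cH\oplus W$ is therefore represented by
\[S_0=c\,\mathrm{id}\oplus h,\qquad c=\frac{2m^2\gamma\delta}T\sum_j\mu_jt_j^2\ \ge\ 2\gamma\delta T.\]
For the inequality, note that an index $j$ with maximal $r_j$ has $\mu_j\ge1/m$ and $t_j^2\ge T^2/m$.

Next, $K^\flat=\sum f_j^2\theta_j$ and $|K|=\delta T$, so that
\[\frac{dK^\flat}{2|K|}=\frac1{\delta T}\sum_js_j\,dr_j\wedge f_j\theta_j+\frac\delta{2T}\sum_jt_j^2\Omega_j .\]
Hence the endomorphism in Fact 2.2(b) is $A=\beta\oplus Jh$, with $\beta$ skew-symmetric on $\cH$. For small $\delta$ we have $e^{-2u}\le2$, and then the operator norm of $\beta$ satisfies $|\beta|\le\gamma\delta T$.

The operator $\Lambda^2S_0+\Lambda^2A$ preserves each of the following three summands of $\Lambda^2(\cH\oplus W)$.
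\begin{itemize}
\item On $\Lambda^2\cH$ it is at least $c^2-|\beta|^2\ge0$.
\item On $\Lambda^2W$ it equals $(\Lambda^2h)(1+\Lambda^2J)$. This is nonnegative, because $\Lambda^2J$ is an orthogonal involution commuting with $\Lambda^2h\ge0$.
\item On $\cH\wedge W\cong\cH\otimes W$ it equals
\[(1\otimes h^{1/2})(c+\beta\otimes J)(1\otimes h^{1/2})\ \ge\ \gamma\delta T\,(1\otimes h).\]
\end{itemize}
By the definition of $h$, it follows that
\[\la(\Lambda^2S_0+\Lambda^2A)\xi,\xi\ra\ge\gamma\sum_js_j|\xi_j|^2
\qquad\text{for }\xi\in\Lambda^2(\cH\oplus W).\]
Together with \eqref{amb} and Fact 2.2, this gives $R_{\Sigma/S^1}\ge-\kappa-O(\delta)$.

{\it Diameter.} In both cases a fibre of $\Sigma\to B$ bounds a convex body in the Euclidean ball of radius $2\sqrt m$. Nearest point projection maps the boundary of the ball onto this fibre without increasing lengths. Since $f\le r$, the metric $g_\delta$ is at most the Euclidean one on the fibres of $E$. So the fibres of $\Sigma$ have intrinsic diameter at most $2\pi\sqrt m$. Horizontal lifts of curves in $B$ preserve $w$ and all $r_j$, and they multiply lengths by $e^u$, which is at most $2$ for small $\delta$. Thus $\Sigma$, and in the second case also $\Sigma/S^1$, has diameter at most $2+2\pi\sqrt m$.
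\end{proof}

We turn to the computation behind Proposition 3.2. The Riemannian factor $\R^k$ plays no role and is omitted. By continuity it suffices to prove (a) where $0<r_j\le2$ for all $j$. On this set $u$ and $|du|$ are $O(\delta)$.

Cover $B$ by finitely many compact sets, each contained in the domain of a $g_B$-orthonormal coframe $\sigma^a$. Denote its connection and curvature forms by $\bar\omega_{ab}$ and $\bar R_{ab}$. The forms
\[e^a=e^u\sigma^a,\qquad e^j=dr_j,\qquad e^{j^*}=f_j\theta_j\]
are a $g_\delta$-orthonormal coframe. The indices $a,b$ are always horizontal and are summed when repeated. Write $\Omega_j=\frac12F^j_{ab}\,e^a\wedge e^b$ with $F^j$ skew-symmetric. Our conventions are $de^P=-\sum_Q\omega_{PQ}\wedge e^Q$ and $R_{PQ}=d\omega_{PQ}+\sum_I\omega_{PI}\wedge\omega_{IQ}$.

\stm{Lemma 3.3}{Up to skew-symmetry, the only nonzero connection forms of $g_\delta$ are
\begin{align*}
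\omega_{ab}&=\bar\omega_{ab}-\tfrac12\sum_jf_jF^j_{ab}\,e^{j^*},&
\omega_{aj}&=-\psi_jf_j\,e^a,\\
\omega_{aj^*}&=-\tfrac12f_jF^j_{ab}\,e^b,&
\omega_{j^*j}&=s_j\theta_j=\frac{s_j}{f_j}\,e^{j^*}.
\end{align*}}

\begin{proof}
We have $de^j=0$ and
\[de^a=-\sum_j\psi_jf_j\,e^j\wedge e^a-\bar\omega_{ab}\wedge e^b,\qquad
de^{j^*}=\frac{s_j}{f_j}\,e^j\wedge e^{j^*}+f_j\Omega_j .\]
Substitution shows that the stated forms solve the first structure equation.
\end{proof}

\stm{Lemma 3.4}{Up to forms of $g_\delta$-norm $O(\delta)$, the curvature forms are
\begin{align*}
R_{ab}&=\bar R_{ab}-\sum_js_jF^j_{ab}\,e^j\wedge e^{j^*},\\
R_{jj^*}&=\frac{2s_j}{\delta^2}\,e^j\wedge e^{j^*}-s_j\Omega_j,\\
R_{aj}&=\psi_js_j\,e^a\wedge e^j-\tfrac12s_jF^j_{ab}\,e^b\wedge e^{j^*},\\
R_{aj^*}&=\psi_js_j\,e^a\wedge e^{j^*}+\tfrac12s_jF^j_{ab}\,e^b\wedge e^j,
\end{align*}
and $R_{ij}$, $R_{ij^*}$, $R_{i^*j^*}$ are $O(\delta)$ for $i\ne j$.}

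\begin{proof}
The quantities $\bar\omega_{ab}$, $de^a$, $F^j_{ab}$, $dF^j_{ab}$, $\psi_j$ and $d\psi_j$ are bounded uniformly in $\delta$, and $f_j\le\delta$. In particular $\omega_{ab}-\bar\omega_{ab}$, $\omega_{aj}$ and $\omega_{aj^*}$ are $O(\delta)$. In their exterior derivatives, only the terms in which $f_j$ is differentiated are not $O(\delta)$. Writing $f_je^{j^*}=f_j^2\theta_j$, we get, modulo $O(\delta)$,
\begin{gather*}
d(\omega_{ab}-\bar\omega_{ab})=-\sum_js_jF^j_{ab}\,e^j\wedge e^{j^*},\\
d\omega_{aj}=\psi_js_j\,e^a\wedge e^j,\qquad
d\omega_{aj^*}=\tfrac12s_jF^j_{ab}\,e^b\wedge e^j .
\end{gather*}
By \eqref{elem}, $d\omega_{jj^*}=2s_j\delta^{-2}e^j\wedge e^{j^*}-s_j\Omega_j$ holds exactly.

The products of the $\bar\omega_{ab}$ with each other combine with $d\bar\omega_{ab}$ to give $\bar R_{ab}$. Every other quadratic term is $O(\delta)$ unless it contains some $\omega_{j^*j}$. The terms which do are
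\[\omega_{aj^*}\wedge\omega_{j^*j}=-\tfrac12s_jF^j_{ab}\,e^b\wedge e^{j^*},\qquad
\omega_{aj}\wedge\omega_{jj^*}=\psi_js_j\,e^a\wedge e^{j^*},\]
and they occur in $R_{aj}$ and $R_{aj^*}$, respectively.
\end{proof}

\begin{proof}[Proof of Proposition 3.2]
Part (b) follows from Lemma 3.3, because $\nabla e^j=\omega_{j^*j}\otimes e^{j^*}+\omega_{aj}\otimes e^a$.

For (a), let $\xi$ have components $\xi_{PQ}$, and let $\eta$ be its part in $\Lambda^2\cH$. Put $z_j=\xi_{jj^*}$, $p_j=(\xi_{aj})_a$ and $q_j=(\xi_{aj^*})_a$, so that $|\xi_j|^2=|p_j|^2+|q_j|^2$. Inserting Lemma 3.4 into $\la R\xi,\xi\ra=\sum_{P<Q}\xi_{PQ}R_{PQ}(\xi)$ gives
\begin{align*}
\la R\xi,\xi\ra={}&\sum_{a<b}\xi_{ab}\bar R_{ab}(\eta)+O(\delta)|\xi|^2\\
&+\sum_js_j\Big(\frac{2z_j^2}{\delta^2}-2z_j\Omega_j(\eta)+\psi_j|\xi_j|^2-\la p_j,F^jq_j\ra\Big).
\end{align*}
The first sum is at least $-e^{-2u}\kappa|\eta|^2$. For small $\delta$ the operator norm of $F^j$ is at most $2\gamma$, whence $\la p_j,F^jq_j\ra\le\gamma|\xi_j|^2$. Finally,
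\[\frac{2z_j^2}{\delta^2}-2z_j\Omega_j(\eta)\ge-\frac{\delta^2}2\,\Omega_j(\eta)^2 .\]
As $0<s_j\le1$ and $u=O(\delta)$, the estimate follows.
\end{proof}

It remains to choose suitable bundles.

\begin{proof}[Proof of Theorem 1 and Theorem 2]
All manifolds constructed below are closed and simply connected, and they are ANCO by Theorem 3.1 and the product property. In each case $N$ denotes a hypothetical closed manifold with $R\ge0$ of the same homotopy type. Let $x$ generate $H^2(\CP^2;\Z)$.

{\it One example for each $n\ge4$.} Let $M=S(L\oplus\R^{n-3})$, where $L$ is the Hopf bundle over $S^2$. The bundle $M\to S^2$ has a section, and $TM$ is stably the pullback of $L$. So $w_2(M)\ne0$, and $N$ is not spin, since $w_2$ is a homotopy invariant. If $n=4$, then $b_2=2$, and Lemma 2.4(a) gives $N=S^2\times S^2$. If $n\ge5$, then $H^2$ is generated by one class of square zero, so $N=S^2\times N'$. Here $N'$ has the integral homology of $S^{n-2}$, because $M$ has that of $S^2\times S^{n-2}$. In both cases $N$ is spin, a contradiction.

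{\it Dimension $7$.} This case is known from [HST13], but it also follows from Theorem 3.1. Take $S(L_1\oplus L_2)$ over $\CP^2$ with $c_1(L_1)=x$ and $c_1(L_2)=\ell x$, $\ell\ge2$. By the Gysin sequence, $H^2=\Z x$, and $H^4=\Z/\ell$ is generated by $x^2$. So the homotopy types are distinct. As $x^2$ is torsion, Lemma 2.4(a) would give $N=S^2\times N'$ with $H^2(N';\Z)=0$. This contradicts $x^2\ne0$.

{\it Dimension $6$.} For $\ell\ge1$ let $X_\ell=P(\C\oplus L)$ over $\CP^2$, with $c_1(L)=\ell x$. Then
\[H^*(X_\ell;\Z)=\Z[x,y]/\big(x^3,\ y(y-\ell x)\big),\]
the class $x^2y$ generates $H^6$, and
\[(ax+by)^3=(3a^2b+3\ell ab^2+\ell^2b^3)\,x^2y .\]
This binary cubic form has discriminant $-27\ell^2$. The discriminant is unchanged by $GL_2(\Z)$ and by a change of sign of the form, so the rings are pairwise non-isomorphic. The quadratic relation is not a square, so no nonzero class in $H^2(X_\ell;\C)$ has square zero. Hence $\cA(X_\ell;\Bbbk)=H^*(X_\ell;\Bbbk)$. Since $\dim\cA^2=2$ and $\cA^8=0$, Lemma 2.4(b) excludes $N$.

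{\it Dimension $8$.} For $\ell\ge1$ let $Y_\ell=P(\C\oplus L)$ over $X_1$, with $c_1(L)=x+\ell y$. Then
\[H^*(Y_\ell;\C)=\C[x,y,z]/\big(x^3,\ y(y-x),\ z(z-x-\ell y)\big).\]
Regard the relations as polynomials on the dual space $\C^3$ of $H^2$. The common zero set of the quadratic relations consists of the four lines through
\[P_1=(1,0,0),\quad P_2=(1,0,1),\quad P_3=(1,1,0),\quad P_4=(1,1,1+\ell).\]
These vectors span $\C^3$, so no nonzero class in $H^2$ has square zero. Thus $\cA(Y_\ell;\C)=H^*(Y_\ell;\C)$, with $\dim\cA^2=3$ and $\cA^{12}=0$, and Lemma 2.4(b) again excludes $N$.

Up to a factor, the only linear relation among the $P_i$ is
\[(1+\ell)P_1-(1+\ell)P_2-P_3+P_4=0 .\]
Moreover, each cubic relation of the ring takes the same value at all four $P_i$. A graded algebra isomorphism $H^*(Y_{\ell'};\C)\to H^*(Y_\ell;\C)$ induces a linear automorphism of $\C^3$ which sends $P_i$ to $c_iP'_{\pi(i)}$, for some permutation $\pi$ and some $c_i\neq0$. The relation $x^3$ pulls back to a cubic relation with value $c_i^3$ at $P_i$. So all $|c_i|$ are equal. The ratio of the largest to the smallest modulus of the coefficients in the linear relation is therefore preserved, which means $\ell=\ell'$.

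{\it Higher dimensions.} Let $X$ be one of the $X_\ell$ or $Y_\ell$. Then $\cA(X\times S^d;\Bbbk)=H^*(X;\Bbbk)$ for all $d\ge2$. This is clear for $d\ge3$. For $d=2$ it holds because the degree two classes of square zero are exactly those pulled back from $S^2$. The above arguments thus apply to $X_\ell\times S^{n-6}$ for $n\ge8$, which completes Theorem 1, and to $Y_\ell\times S^{n-8}$ for $n\ge10$, which completes Theorem 2.
\end{proof}

\section{Almost Parallel Forms and the Euler Characteristic}

If $R\ge0$, then harmonic forms are parallel, and the cohomology consists of the invariants of the holonomy group. The next proposition provides a substitute for this group on an ANCO manifold. Write $\Lambda^p=\Lambda^p\R^n$.

\stm{Proposition 4.1}{Let $M^n$ be ANCO. There are a closed subgroup $H\subset O(n)$ and integers $q_p\ge0$, with $q_{-1}=q_n=0$, such that
\[\dim(\Lambda^p)^H=b_p(M)+q_{p-1}+q_p\qquad(0\le p\le n).\]
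If $M$ is oriented and $n=4$, then one can arrange in addition that $H\subset SO(4)$ and that the signature of $M$ is $\dim(\Lambda^2_+)^H-\dim(\Lambda^2_-)^H$.}

This refines B\'erard's estimate, and Step 1 of its proof is a version of the Bochner argument surveyed in [Be88]. The averaging of $\det(1-h)$ which follows is familiar from the theory of compact homogeneous spaces; compare [HS41].

\begin{proof}[Proof of Theorem 3 using Proposition 4.1]
With the Haar probability measure on $H$,
\[\chi(M)=\sum_p(-1)^p\dim(\Lambda^p)^H=\int_H\sum_p(-1)^p\operatorname{tr}(h|_{\Lambda^p})\,dh=\int_H\det(1-h)\,dh .\]
The eigenvalues of an orthogonal matrix $h$ are $\pm1$ or come in conjugate pairs. So $\det(1-h)\ge0$, and $\chi(M)\ge0$.

Now let $M$ be oriented and four-dimensional with $\chi(M)\ne0$. By the same formula, $H$ fixes no nonzero vector. Hence $(\Lambda^1)^H$ and $(\Lambda^3)^H$ vanish, and so do all $q_p$. Thus $b_2=\dim(\Lambda^2)^H$, and the signature formula gives $b_2^\pm=\dim(\Lambda^2_\pm)^H$. The group $H$ acts on $\Lambda^2_\pm\cong\R^3$ through $SO(3)$, and a rotation which fixes two independent vectors is the identity. Therefore $b_2^\pm\in\{0,1,3\}$. Finally, $\CP^2\#\CP^2$ has $\chi=4$ and $b_2^+=2$.
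\end{proof}

\begin{proof}[Proof of Proposition 4.1]
Choose metrics $g_i$ of diameter at most $1$ with $R\ge-1/i$. Let $\lambda_i^{p,1}\le\lambda_i^{p,2}\le\dots$ be the eigenvalues of the Hodge Laplacian on $p$-forms, with $L^2$-orthonormal eigenforms $\omega_i^{p,j}$. After passing to a diagonal subsequence, each $\lambda_i^{p,j}$ converges in $[0,\infty]$ as $i\to\infty$. Let $a_p\le\infty$ be the number of indices $j$ for which the limit is zero. Only eigenforms with $j\le a_p$ will be used. By Fact 2.3 they satisfy $\|\nabla\omega_i^{p,j}\|\to0$.

{\it Step 1: The $a_p$ are finite.} Let $\omega_i=\sum_jc_j\omega_i^{p,j}$ be a finite linear combination with fixed coefficients. By Kato's inequality $|d|\omega_i||\le|\nabla\omega_i|$ and Fact 2.3, the $L^2$ distance of $|\omega_i|$ from its mean tends to zero. Since $\|\omega_i\|=|c|$, the mean tends to $|c|$. Squaring and polarizing, we obtain
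\begin{equation}\label{gram}
\int\big|\la\omega_i^{p,j},\omega_i^{p,l}\ra-\delta_{jl}\big|\longrightarrow0 .
\end{equation}
So any fixed finite number of these $p$-forms are linearly independent at some point once $i$ is large. Hence $a_p\le\binom np$.

Choose $\lambda>0$ smaller than $\lim_i\lambda_i^{p,a_p+1}$ for all $p$. For large $i$, the $\omega_i^{p,j}$ span the sum of all eigenspaces with eigenvalue below $\lambda$. By Hodge theory this is a subcomplex of the de Rham complex with cohomology $H^*(M;\R)$. If $q_p$ denotes the rank of its differential in degree $p$, for one such $i$, then
\[a_p=b_p(M)+q_{p-1}+q_p .\]

{\it Step 2: The group $H$.} Let $G=SO(n)$ if $M$ is oriented and $G=O(n)$ otherwise, and put $V=\bigoplus_p(\Lambda^p)^{\oplus a_p}$. Then $\Phi_i=(\omega_i^{p,j})_{p,j}$ is a section of the bundle with fibre $V$ associated with the $G$-bundle of $g_i$-orthonormal frames, and $\|\nabla\Phi_i\|\to0$.

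Let $\Psi\colon V\to\Lambda^p$ be smooth, $G$-equivariant and compactly supported. Then $\Psi(\Phi_i)$ is a well-defined smooth $p$-form on $M$. The chain rule, applied in a frame which is parallel at the point considered, shows that
\begin{equation}\label{chain}
\|\nabla\Psi(\Phi_i)\|\le\sup|D\Psi|\cdot\|\nabla\Phi_i\|\longrightarrow0 .
\end{equation}

The section $\Phi_i$ defines a map $M\to V/G$. Let $\nu_i$ be the image of the normalized volume measure under this map. Since $\int|\Phi_i|^2=\sum a_p$, the $\nu_i$ are tight, and a subsequence converges weakly to a probability measure $\nu$. By \eqref{chain} with $p=0$ and Fact 2.3, every smooth compactly supported invariant function $\phi$ on $V$ satisfies $\int\phi^2d\nu=(\int\phi\,d\nu)^2$. So $\phi$ is constant on the support of $\nu$. Such functions separate the orbits of $G$, and therefore $\nu$ is the point mass at a single orbit $Gv$. We define $H$ to be the stabilizer of $v=(v^{p,j})_{p,j}$.

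By \eqref{gram} the functions $|\Phi_i|^2$ are uniformly integrable. Consequently
\begin{equation}\label{conv}
\int\phi(\Phi_i)\longrightarrow\phi(v)
\end{equation}
for every continuous invariant function $\phi$ on $V$ of at most quadratic growth. In particular, $v^{p,1},\dots,v^{p,a_p}$ are orthonormal elements of $(\Lambda^p)^H$.

{\it Step 3: These elements span $(\Lambda^p)^H$.} Suppose that $\zeta\in(\Lambda^p)^H$ is a unit vector orthogonal to all of them. The map $gv\mapsto g\zeta$ is well defined and smooth on the compact submanifold $Gv\cong G/H$ of $V$. Extend it smoothly with compact support, and average over $G$. This yields a compactly supported equivariant map $\Psi\colon V\to\Lambda^p$ with $\Psi(v)=\zeta$.

By \eqref{conv}, the forms $\eta_i=\Psi(\Phi_i)$ satisfy $\|\eta_i\|\to1$ and $(\eta_i,\omega_i^{p,j})\to\la\zeta,v^{p,j}\ra=0$ for $j\le a_p$. For large $i$ we thus have
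\[(\Delta\eta_i,\eta_i)\ge\lambda\Big(\|\eta_i\|^2-\sum_{j\le a_p}(\eta_i,\omega_i^{p,j})^2\Big)\longrightarrow\lambda>0 .\]
On the other hand, \eqref{chain} gives
\[(\Delta\eta_i,\eta_i)=\|d\eta_i\|^2+\|d^*\eta_i\|^2\le C(n)\|\nabla\eta_i\|^2\longrightarrow0 .\]
This contradiction proves $a_p=\dim(\Lambda^p)^H$.

{\it Step 4: The signature.} Let $M$ be oriented and $n=4$. The Hodge star preserves each eigenspace of $\Delta$ on $2$-forms. For a nonzero eigenvalue it interchanges the exact and coexact parts, and so has trace zero. On harmonic forms its trace is the signature. For large $i$ the signature therefore equals $\sum_{j\le a_2}(*\omega_i^{2,j},\omega_i^{2,j})$. By \eqref{conv} this converges to $\sum_j\la*v^{2,j},v^{2,j}\ra$, which by Step 3 is the trace of $*$ on $(\Lambda^2)^H$.
\end{proof}

\section{Further Remarks and Open Questions}

\noindent{\bf Remark 5.1}\enspace
Theorem 3.1 can be iterated. For instance, all generalized Bott manifolds, that is, all towers of projective bundles of sums of line bundles over a point, are ANCO. So are all linear sphere bundles over $S^2$ with fibres of positive dimension, since their structure group reduces to $SO(2)$. This settles Question 4.3 of [HST13] for linear bundles over $S^2$; fibres of dimension $4k+1$ were treated there.

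\noindent{\bf Remark 5.2}\enspace
The cigars in Section 3 have curvature $2/\delta^2$ at their tips, and some such blow-up is unavoidable. Suppose that one of our even-dimensional examples had metrics as in Definition 2.1 with a uniform upper curvature bound. Since $\chi>0$, the Chern--Gauss--Bonnet formula would bound their volumes from below. Then [BCW19, Corollary 3] would give a metric with $R\ge0$, contrary to Theorem 1.

The case which Theorem 1 does not decide is the following.

\stm{Question 5.3}{Are there infinitely many simply connected ANCO $5$-manifolds?}

By Theorems 1 and 3, exactly four of the five nonnegatively curved manifolds $S^4$, $\CP^2$, $S^2\times S^2$, $\CP^2\#\overline{\CP}{}^2$ and $\CP^2\#\CP^2$ are ANCO. To show that these four are the only simply connected ANCO $4$-manifolds up to homeomorphism, one would need a negative answer to the next question.

\stm{Question 5.4}{Can a simply connected ANCO $4$-manifold have $b_2^+=3$?}

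Finally, our construction requires the structure group to be a torus. A first test case beyond this is the following $S^2$ bundle over $\CP^2$.

\stm{Question 5.5}{Is the flag manifold $SU(3)/T^2$ ANCO?}

\end{document}
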